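\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\G}{\Gamma}
\newcommand{\Pn}{\mathrm{Po}}
\newcommand{\Xii}{\Xi^{(i)}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\TV}{\mathrm{TV}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title{A uniform Stein factor for dependent superposition\\ of point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
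Chen and Xia [\textit{Bernoulli} \textbf{17} (2011) 530--544] bounded, in three
metrics, the distance from a locally dependent superposition of point processes
to the Poisson process with the same mean measure. Their Wasserstein bounds rest
on a non-uniform estimate, $3.5/\lambda+2.5/(n+1)$ at configurations of $n$
points, for the immigration--death solution of the Stein equation. We give a
short, self-contained proof of their theorem by using another solution: the
one-dimensional Stein--Chen solution plus a finite telescoping sum. It has the
uniform factor $3/\lambda$, so the theorem follows with a smaller constant and
without its non-uniform terms. The bounds for thinned point processes and for
renewal processes improve accordingly.
\end{abstract}

\section{Introduction}

By a theorem of Grigelionis \cite{Grig}, a sum of many independent sparse point
processes is approximately Poisson; Kallenberg \cite{Kall} treats this theorem
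and its extensions. Schuhmacher \cite{Schuh} gave error bounds for dependent
summands in the Wasserstein metric $d_2$, using Stein's method in the form due to
Barbour \cite{Bar} and Barbour and Brown \cite{BB}. Chen and Xia \cite{CX},
Theorem~2.1, then used Palm theory to obtain bounds for locally dependent
summands that remain useful when the expected number $\lambda$ of points is
large.

The Palm argument in \cite{CX} is brief. The difficulty lies in an estimate
quoted there for the second differences of the function $h$ solving
$\mathcal{A}h=f-\Pn(\bl)(f)$, where $\mathcal{A}$ generates the spatial
immigration--death process. For $d_2$, the uniform estimate of \cite{BB} has
order $\lambda^{-1}\log\lambda$, and Brown and Xia \cite{BXfactor} showed this
order to be exact. Brown, Weinberg and Xia \cite{BWX} avoided the logarithm by
letting the estimate depend on the size $n$ of the configuration. Further
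analysis of the immigration--death process by Brown and Xia \cite{BXbd} and Xia
\cite{Xia}, Proposition~5.21 and Lemma~5.26, led to the factor
$3.5/\lambda+2.5/(n+1)$ used in \cite{CX}. A second level of local dependence and
an inverse moment inequality are then needed to turn $1/(n+1)$ into a term of
order $1/\lambda$. The later work of Xia and Zhang \cite{XZ} also relies on a
non-uniform estimate for the generator solution.

In this paper, we dispense with all of these steps. The Palm argument uses $h$
only through $g(\xi,\alpha)=h(\xi+\delta_\alpha)-h(\xi)$, which solves the
first-order equation \eqref{stein} below, and it never uses the fact that $g$ is
a difference. Chen and Xia \cite{CXsurvey}, Section~3, wrote down this equation
and pointed out that it has many solutions, before selecting the
immigration--death one. We select another, in which the number of points is
handled by the one-dimensional Stein--Chen solution and their locations by the
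finite sum \eqref{r}. That sum has $n$ terms, each at most $1/n$ in absolute
value. This yields the factor $3/\lambda$, with no logarithm and no dependence
on~$n$.

The sum \eqref{r} and the uniform bound it gives are, as far as we know, new. The
sum is built by Lindeberg's device \cite{Lind} of replacing one variable at a
time. The averaging of a test function over independent locations also appears,
for instance, in \cite{XZ}, Section~2. For the two total variation metrics, we
use the classical solutions of Chen \cite{Chen} and of Barbour and Brown
\cite{BB}. We include the short known proofs of their estimates, so that no Stein
factor is quoted.

Section~\ref{main} contains the main theorem, its proof and the deduction of
every assertion of \cite{CX}, Theorem~2.1. Sections~\ref{thin} and~\ref{renew}
record the consequences for thinned point processes and for renewal processes.

\section{The main theorem}\label{main}

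Let $\G$ be a locally compact metric space, second countable as usual in Palm
theory, whose metric $d_0$ is at most $1$. Let $\{\Xi_i,i\in\ci\}$ be a finite or
countable family of point processes on $\G$. The dependence conditions of
\cite{CX} are as follows.
\begin{itemize}
\item[{[LD1]}] Each $i\in\ci$ lies in a set $A_i\subset\ci$ for which $\Xi_i$ and
$\{\Xi_j,j\notin A_i\}$ are independent.
\item[{[LD2]}] In addition, each $A_i$ lies in a set $B_i\subset\ci$ for which
$\{\Xi_j,j\in A_i\}$ and $\{\Xi_j,j\notin B_i\}$ are independent.
\end{itemize}

Write $\ch$ for the space of finite configurations on $\G$, with multiple points
allowed, and $|\xi|$ for the number of points of $\xi$. We compare configurations
by means of
\[
D_{\tv}(\xi,\eta)=\bigl||\xi|-|\eta|\bigr|,\qquad
D_{\TV}(\xi,\eta)=\|\xi-\eta\|,
\]
where $\|\cdot\|$ is the variation norm, and of the matching distance
\[
d_1'(\xi,\eta)=d_1'(\eta,\xi)=\min_\sigma\sum_{k=1}^n d_0(x_k,y_{\sigma(k)})+m-n .
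\]
Here $\xi=\sum_{k=1}^n\delta_{x_k}$, $\eta=\sum_{k=1}^m\delta_{y_k}$, $n\le m$,
and $\sigma$ runs over the permutations of $\{1,\dots,m\}$. Also, put
$d_1(0,0)=0$, put $d_1(\xi,\eta)=1$ if $|\xi|\neq|\eta|$, and put
\[
d_1(\xi,\eta)=\frac1n\sup_\psi\Bigl|\int\psi\,\dd\xi-\int\psi\,\dd\eta\Bigr|
\qquad\text{if }|\xi|=|\eta|=n\ge1,
\]
where $\psi\colon\G\to[-1,1]$ runs over the $1$-Lipschitz functions. We need only
two immediate properties of $d_1$:
\begin{equation}\label{d1}
d_1\le1,\qquad d_1(\xi+\delta_x,\xi+\delta_y)\le\frac{d_0(x,y)}{|\xi|+1}.
\end{equation}
Each of the distances $d_{\tv}$, $d_2$ and $d_{\TV}$ between laws
$\mathbf{Q}_1,\mathbf{Q}_2$ on $\ch$ has the form
$\sup_f|\mathbf{Q}_1(f)-\mathbf{Q}_2(f)|$. The test functions $f$ are the
indicators depending only on $|\xi|$ for $d_{\tv}$, the $1$-Lipschitz functions
on $(\ch,d_1)$ for $d_2$, and all measurable indicators for $d_{\TV}$. As
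$d_1\le1$, we may assume $0\le f\le1$ in all three cases, after adding a
constant.

Let $X$ and $Y$ be point processes, and let $X$ have finite mean measure $\nu$.
Processes $Y_\alpha$, $\alpha\in\G$, are \textit{Palm processes} of $Y$ with
respect to $X$ if
\begin{equation}\label{palm}
\E\int_\G\phi(Y,\alpha)X(\dd\alpha)=\E\int_\G\phi(Y_\alpha,\alpha)\nu(\dd\alpha)
\end{equation}
for every measurable $\phi$ that is bounded or non-negative; see \cite{Kall},
Chapter~10. If $Y=X$, then $Y_\alpha-\delta_\alpha$ is the \textit{reduced Palm
process} of $X$.

Let $\bl_i$ be the mean measure of $\Xi_i$, let $\lambda_i=\bl_i(\G)$, and set
\[
\Xi=\sum_{i\in\ci}\Xi_i,\quad \bl=\sum_{i\in\ci}\bl_i,\quad \lambda=\bl(\G),\quad
\Xii=\sum_{j\notin A_i}\Xi_j,\quad V_i=\sum_{j\in A_i\setminus\{i\}}\Xi_j .
\]
The law of the Poisson process with mean measure $\bl$ is written $\Pn(\bl)$. As
in \cite{CX}, take reduced Palm processes $\Xi_{i,(\alpha)}$ of $\Xi_i$, and Palm
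processes $V_{i,\alpha}$ of $V_i$ with respect to $\Xi_i$, coupled so that
\begin{equation}\label{coupling}
\Xii+V_{i,\alpha}+\Xi_{i,(\alpha)}+\delta_\alpha
\quad\text{is a Palm process of $\Xi$ with respect to $\Xi_i$.}
\end{equation}
Such couplings exist under [LD1], because $\Xii$ then keeps its own law under the
Palm distributions with respect to $\Xi_i$. Any of them may be used. For $D$
equal to $D_{\tv}$, $d_1'$ or $D_{\TV}$, define
\[
\varepsilon(D)=\sum_{i\in\ci}\E\int_\G
\bigl\{D(V_i,V_{i,\alpha})+D(\Xi_i,\Xi_{i,(\alpha)})\bigr\}\bl_i(\dd\alpha).
\]

\begin{Theorem}\label{thm}
If \textup{[LD1]} holds and $0<\lambda<\infty$, then
\begin{align}
d_{\tv}(\cl(\Xi),\Pn(\bl))&\le\frac{1-e^{-\lambda}}{\lambda}\,
\varepsilon(D_{\tv}),\label{btv}\\
d_2(\cl(\Xi),\Pn(\bl))&\le\frac{3-e^{-\lambda}}{\lambda}\,
\varepsilon(d_1'),\label{b2}\\
d_{\TV}(\cl(\Xi),\Pn(\bl))&\le\varepsilon(D_{\TV}).\label{bTV}
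\end{align}
In each case, the $i$th term of $\varepsilon(D)$ is at most
\[
b_i:=\lambda_i\E|V_i|+\E(|V_i|\,|\Xi_i|)+\lambda_i^2+\E(|\Xi_i|^2)-\lambda_i .
\]
\end{Theorem}

\begin{proof}
The last assertion follows from $D(\xi,\eta)\le|\xi|+|\eta|$ and \eqref{palm}.
For the others, fix a test function $f$. Suppose that a bounded measurable
function $g$ solves the Stein equation
\begin{equation}\label{stein}
\int_\G g(\xi,\alpha)\bl(\dd\alpha)-\int_\G g(\xi-\delta_\alpha,\alpha)\xi(\dd\alpha)
=f(\xi)-\Pn(\bl)(f),\qquad\xi\in\ch,
\end{equation}
and satisfies
\begin{equation}\label{lip}
|g(\zeta+\xi,\alpha)-g(\zeta+\eta,\alpha)|\le c\,D(\xi,\eta),
\qquad\zeta,\xi,\eta\in\ch,\ \alpha\in\G.
\end{equation}
Put $\xi=\Xi$ in \eqref{stein} and take expectations. By \eqref{palm} and
\eqref{coupling},
\[
\E f(\Xi)-\Pn(\bl)(f)=\sum_{i\in\ci}\E\int_\G\bigl\{g(\Xii+V_i+\Xi_i,\alpha)
-g(\Xii+V_{i,\alpha}+\Xi_{i,(\alpha)},\alpha)\bigr\}\bl_i(\dd\alpha).
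\]
Two applications of \eqref{lip}, one to replace $V_i$ and one to replace $\Xi_i$,
bound the absolute value by $c\,\varepsilon(D)$. So it suffices to find such a
$g$, with the stated constant $c$, for each metric. Below, $U_1,U_2,\dots$ are
independent with law $\bl/\lambda$, and $\pi_n=e^{-\lambda}\lambda^n/n!$.

\medskip\noindent\textit{Proof of \eqref{btv}.}
This is the argument of Barbour and Eagleson \cite{BE}. Given
$\varphi\colon\mathbb{Z}_+\to[0,1]$, put $\bar\varphi=\sum_k\pi_k\varphi(k)$,
$P_n=\sum_{k\le n}\pi_k$, $Q_n=1-P_n$ and
\[
u(n)=\frac1{\lambda\pi_n}\sum_{k\le n}\pi_k(\varphi(k)-\bar\varphi)
=\frac{Q_n}{\lambda\pi_n}\sum_{k\le n}\pi_k\varphi(k)
-\frac{P_n}{\lambda\pi_n}\sum_{k>n}\pi_k\varphi(k).
\]
With $u(-1)=0$, the first expression and $n\pi_n=\lambda\pi_{n-1}$ give
\begin{equation}\label{chen}
\lambda u(n)-nu(n-1)=\varphi(n)-\bar\varphi,\qquad n\ge0.
\end{equation}
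The ratio $Q_n/\pi_n=\sum_{j\ge1}\lambda^j/[(n+1)\cdots(n+j)]$ decreases with
$n$, and the ratio $P_n/\pi_n=\sum_{j\ge0}n(n-1)\cdots(n-j+1)/\lambda^j$
increases. By the second expression, $|u(n)|\le Q_n/(\lambda\pi_n)$, so $u$ is
bounded. Also, for $n\ge1$, the coefficient of $\varphi(k)$ in $u(n)-u(n-1)$ is
non-positive unless $k=n$. These coefficients sum to zero, because $u=0$ when
$\varphi$ is constant. Hence $|u(n)-u(n-1)|$ is at most the coefficient of
$\varphi(n)$:
\begin{equation}\label{du}
|u(n)-u(n-1)|\le\frac{Q_n}{\lambda}+\frac{P_{n-1}}{n}
=\frac1\lambda\Bigl(Q_n+\sum_{k=1}^n\frac kn\,\pi_k\Bigr)
\le\frac{1-e^{-\lambda}}{\lambda}.
\end{equation}
For $f(\xi)=\varphi(|\xi|)$, the function $g(\xi,\alpha)=u(|\xi|)$ therefore has
the required properties.

\medskip\noindent\textit{Proof of \eqref{b2}.}
Let $f\colon\ch\to[0,1]$ be $1$-Lipschitz for $d_1$. For $0\le k\le n$, put
\[
f_{n,k}(x_1,\dots,x_k)=\E f(\delta_{x_1}+\dots+\delta_{x_k}
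+\delta_{U_{k+1}}+\dots+\delta_{U_n}).
\]
By \eqref{d1}, $f_{n,k}$ is $(1/n)$-Lipschitz in each argument. Let $u$ be the
function above for $\varphi(n)=f_{n,0}$. A Poisson process consists of a Poisson
number of independent points, so $\bar\varphi=\Pn(\bl)(f)$.

For $|\xi|=n$, list the points of $\xi$, with multiplicity, in a uniformly random
order $X_1,\dots,X_n$, and define
\begin{equation}\label{r}
r(\xi,\alpha)=\sum_{k=1}^n\E\bigl[f_{n,k}(X_1,\dots,X_{k-1},X_k)
-f_{n,k}(X_1,\dots,X_{k-1},\alpha)\bigr].
\end{equation}
In particular, $r(0,\alpha)=0$. We show that the required function is
\[
g(\xi,\alpha)=u(|\xi|)+r(\xi,\alpha)/\lambda .
\]

Integration over $\alpha$ against $\bl/\lambda$ turns the subtracted term in
\eqref{r} into $f_{n,k-1}(X_1,\dots,X_{k-1})$. The sum then telescopes:
\begin{equation}\label{birth}
\frac1\lambda\int_\G r(\xi,\alpha)\bl(\dd\alpha)=f(\xi)-\varphi(|\xi|).
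\end{equation}
Next, let $\xi$ have $n+1$ points, listed in a uniformly random order
$X_1,\dots,X_{n+1}$. Then $X_{n+1}$ is a uniformly chosen point of $\xi$, and
$X_1,\dots,X_n$ is a uniformly random ordering of the rest. Therefore
\begin{multline}\label{death}
\int_\G r(\xi-\delta_\alpha,\alpha)\xi(\dd\alpha)\\
=(n+1)\sum_{k=1}^n\E\bigl[f_{n,k}(X_1,\dots,X_{k-1},X_k)
-f_{n,k}(X_1,\dots,X_{k-1},X_{n+1})\bigr]=0,
\end{multline}
since swapping $X_k$ and $X_{n+1}$ preserves the law of the list. The integral
also vanishes for $\xi=0$. By \eqref{chen}, \eqref{birth} and \eqref{death}, $g$
solves \eqref{stein}.

Each of the $n$ summands in \eqref{r} is at most $1/n$ in absolute value, so
$|r|\le1$. Thus $g$ is bounded and, by \eqref{du}, adding a point to $\xi$
changes $g$ by at most $(1-e^{-\lambda})/\lambda+2/\lambda$. Moving a point of
$\xi$ from $x$ to $y$, while keeping its place in the random order, changes each
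of the $2n$ function values in \eqref{r} by at most $d_0(x,y)/n$. It therefore
changes $g$ by at most $2d_0(x,y)/\lambda$. If $|\xi|\le|\eta|$, we can pass from
$\zeta+\xi$ to $\zeta+\eta$ by moving the points of $\xi$ along an optimal
matching and then adding $|\eta|-|\xi|$ points. This proves \eqref{lip} with
$D=d_1'$ and $c=(3-e^{-\lambda})/\lambda$.

\medskip\noindent\textit{Proof of \eqref{bTV}.}
We use the solution of \cite{BB}, written in terms of thinning as in \cite{DV}.
For $0\le s\le1$, form $Z_s(\xi)$ by keeping each point of $\xi$ independently
with probability $s$ and adding an independent Poisson process with mean measure
$(1-s)\bl$. For $\xi=\sum_{j=1}^n\delta_{x_j}$, the expectation
$\E f(Z_s(\xi))$ equals
\[
\sum_{J\subset\{1,\dots,n\}}\sum_{m\ge0}s^{|J|}(1-s)^{n-|J|}\,
e^{-(1-s)\lambda}\frac{((1-s)\lambda)^m}{m!}\,
\E f\Bigl(\sum_{j\in J}\delta_{x_j}+\sum_{l=1}^m\delta_{U_l}\Bigr).
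\]
Write $\Delta_\alpha f(\xi)=f(\xi+\delta_\alpha)-f(\xi)$. Since $f$ is bounded,
we may differentiate term by term. The binomial and the Poisson weights
contribute, respectively, the two terms in
\[
\frac{\dd}{\dd s}\E f(Z_s(\xi))
=\int_\G\E\Delta_\alpha f(Z_s(\xi-\delta_\alpha))\,\xi(\dd\alpha)
-\int_\G\E\Delta_\alpha f(Z_s(\xi))\,\bl(\dd\alpha).
\]
As $Z_1(\xi)=\xi$ and $Z_0(\xi)\sim\Pn(\bl)$, integration over $s$ shows that the
bounded function $g(\xi,\alpha)=-\int_0^1\E\Delta_\alpha f(Z_s(\xi))\,\dd s$
solves \eqref{stein}. An extra point $x$ is kept with probability $s$, so
\[
|g(\xi+\delta_x,\alpha)-g(\xi,\alpha)|
=\Bigl|\int_0^1s\,\E\Delta_x\Delta_\alpha f(Z_s(\xi))\,\dd s\Bigr|
\le\int_0^12s\,\dd s=1.
\]
We can pass from $\zeta+\xi$ to $\zeta+\eta$ by $\|\xi-\eta\|$ additions and
deletions. This proves \eqref{lip} with $D=D_{\TV}$ and $c=1$.
\end{proof}

The bounds \eqref{btv} and \eqref{bTV} are exactly the two total variation bounds
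in the theorem of Chen and Xia. The next corollary is the rest of that theorem.

\begin{Corollary}[\cite{CX}, Theorem 2.1]\label{corCX}
In the setting of Theorem~\ref{thm}, put
\[
v_i=\int_\G d_1'(V_i,V_{i,\alpha})\bl_i(\dd\alpha),\qquad
w_i=\int_\G d_1'(\Xi_i,\Xi_{i,(\alpha)})\bl_i(\dd\alpha),\qquad
C_i=\frac{3.5}{\lambda}+\frac{2.5}{|\Xii|+1}.
\]
Then
\begin{equation}\label{cx1}
d_2(\cl(\Xi),\Pn(\bl))\le\sum_{i\in\ci}\bigl\{\E(C_iv_i)+\E C_i\,\E w_i\bigr\}.
\end{equation}
If \textup{[LD2]} holds and $W_i=1+\sum_{j\notin B_i}|\Xi_j|$, then
\begin{align}
d_2(\cl(\Xi),\Pn(\bl))
&\le\sum_{i\in\ci}\Bigl\{\Bigl(\frac{3.5}{\lambda}+\E\frac{2.5}{W_i}\Bigr)\E v_i
+\E C_i\,\E w_i\Bigr\}\label{cx2}\\
&\le\sum_{i\in\ci}\Bigl(\frac{3.5}{\lambda}
+2.5\,\frac{\sqrt{\kappa_i(1+\kappa_i/4)}+1+\kappa_i/2}{\E W_i}\Bigr)b_i,
\label{cx3}
\end{align}
where $\E W_i=1+\sum_{j\notin B_i}\lambda_j$ and
\[
\kappa_i=\frac{1}{\E W_i}\sum_{j\notin B_i}\ \sum_{l\in A_j\setminus B_i}
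\operatorname{cov}(|\Xi_j|,|\Xi_l|).
\]
\end{Corollary}

\begin{proof}
By [LD1], $\kappa_i=\var(W_i)/\E W_i\in[0,\infty]$. Since
$\E v_i+\E w_i\le b_i$, each of the three right-hand sides is at least
$3.5\,\varepsilon(d_1')/\lambda$. All three bounds on $d_2$ thus follow from
\eqref{b2}.

It remains to check that the right-hand sides of \eqref{cx2} and \eqref{cx3} are
in the stated order, although no bound on $d_2$ now depends on this. The
inequality needed is Lemma~3.1 of \cite{BWX}, which we reprove. We may assume
$\kappa_i<\infty$. Let $t=\E W_i\,\E(1/W_i)-1=\E[(\E W_i-W_i)/W_i]$. By the
Cauchy--Schwarz inequality and $W_i\ge1$,
\[
t^2\le\var(W_i)\,\E(1/W_i)=\kappa_i(1+t),\qquad\text{so}\qquad
t\le\kappa_i/2+\sqrt{\kappa_i(1+\kappa_i/4)}.
\]
Finally, $\E[1/(|\Xii|+1)]\le\E(1/W_i)=(1+t)/\E W_i$.
\end{proof}

\begin{Remark}
When $\ci$ has one element, [LD1] holds automatically. So any point process $\Xi$
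with $0<\lambda<\infty$, coupled in any way with its reduced Palm processes
$\Xi_{(\alpha)}$, satisfies
\[
d_2(\cl(\Xi),\Pn(\bl))\le\frac3\lambda\,
\E\int_\G d_1'(\Xi,\Xi_{(\alpha)})\bl(\dd\alpha).
\]
This does not conflict with the logarithmic lower bound of Brown and Xia
\cite{BXfactor}, or with the example that R\"ollin \cite{Roll} built from it.
Both concern the solution of \eqref{stein} of the form
$h(\xi+\delta_\alpha)-h(\xi)$, and our solution need not have that form.
\end{Remark}

\begin{Example}
Let $\Xi_i=I_i\delta_{Y_i}$, where the indicators $I_i$ satisfy [LD1] and have
means $p_i$, and the locations $Y_i$ are independent of one another and of the
indicators. Evaluating $b_i$ gives
\[
d_2(\cl(\Xi),\Pn(\bl))\le\frac3\lambda\sum_{i\in\ci}
\Bigl\{\sum_{j\in A_i\setminus\{i\}}\E I_iI_j+\sum_{j\in A_i}p_ip_j\Bigr\}.
\]
For the Bernoulli process this is $3\sum_ip_i^2/\lambda$, whereas \cite{CX} gives
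$6\sum_ip_i^2/(\lambda-\max_ip_i)$.
\end{Example}

\section{Superposition of thinned point processes}\label{thin}

Fix $0<p\le1$ and keep each point of each $\Xi_i$ independently with probability
$p$. The superposition $\Xi^p$ of the kept points has mean measure $p\bl$. The
following should be compared with \cite{CX}, Theorem~3.1.

\begin{Theorem}
Under the assumptions of Theorem~\ref{thm}, with $b=\sum_{i\in\ci}b_i$,
\begin{align*}
d_{\tv}(\cl(\Xi^p),\Pn(p\bl))&\le(1-e^{-p\lambda})\,pb/\lambda,\\
d_2(\cl(\Xi^p),\Pn(p\bl))&\le3pb/\lambda,\\
d_{\TV}(\cl(\Xi^p),\Pn(p\bl))&\le p^2b.
\end{align*}
\end{Theorem}

\begin{proof}
The thinned family satisfies [LD1] with the same sets $A_i$. Thinning multiplies
$\lambda$ by $p$, and it multiplies each of $\lambda_i\E|V_i|$,
$\E(|V_i|\,|\Xi_i|)$, $\lambda_i^2$ and $\E[|\Xi_i|(|\Xi_i|-1)]$ by $p^2$. Now
apply Theorem~\ref{thm}.
\end{proof}

\section{Superposition of renewal processes}\label{renew}

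For renewal processes, the uniform factor halves the constant in \cite{CX},
Theorem~4.2, and removes the maximum from its denominator.

\begin{Theorem}
Let $\Xi_1,\dots,\Xi_n$ be independent renewal processes observed on $[0,T]$. Let
$G_i$ be the distribution function of the first renewal time of $\Xi_i$, and
$F_i$ that of its subsequent gaps. If $F_i(T)<1$ for all $i$ and
$\sum_iG_i(T)>0$, then
\[
d_2(\cl(\Xi),\Pn(\bl))\le\frac{3}{\sum_{i=1}^nG_i(T)}
\sum_{i=1}^n\frac{[2F_i(T)+G_i(T)]G_i(T)}{(1-F_i(T))^2}.
\]
\end{Theorem}

\begin{proof}
For $\Xi_i$ to have at least $k\ge1$ points, its first renewal time and the next
$k-1$ gaps must each be at most $T$. Hence
$\prob(|\Xi_i|\ge k)\le G_i(T)F_i(T)^{k-1}$, with equality for $k=1$. Summing
over $k$ with weights $1$ and $2(k-1)$ gives
\[
G_i(T)\le\lambda_i\le\frac{G_i(T)}{1-F_i(T)},\qquad
\E(|\Xi_i|^2)-\lambda_i\le\frac{2F_i(T)G_i(T)}{(1-F_i(T))^2}.
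\]
Apply Theorem~\ref{thm} with $A_i=\{i\}$, so that $V_i=0$.
\end{proof}

\end{document}
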